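\documentclass[letterpaper]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}
\usepackage[margin=1.2in]{geometry}

\title{Maximum $H$-free subgraphs, one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ex}{\mathrm{ex}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\begin{document}
\maketitle

\begin{abstract}
For a hypergraph $H$, let $f(m,H)$ be the largest $t$ such that every hypergraph with $m$ edges has an $H$-free subgraph with $t$ edges. Mubayi and Mukherjee bounded $f(m,H)$ from both sides when $H$ has $k$ edges and the cell sizes of its Venn diagram are invariant under permuting the edges. We give a short proof of their theorem. Both bounds come from the way a single edge splits the cells formed by the others. For the upper bound, a one-paragraph induction takes the place of the inclusion-exclusion formulas, matrix identities and binomial estimates of the original proof, and it improves the main term by a factor of $k$.
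\end{abstract}


\section{Introduction}

By a hypergraph we mean a finite family of finite sets, called edges, whose union is the vertex set. Its subgraphs are its subfamilies, and $|F|$ counts the edges of $F$. A hypergraph is $H$-free if none of its subgraphs is isomorphic to $H$. Writing $\ex(F,H)$ for the number of edges in a largest $H$-free subgraph of $F$, we put
\[
f(m,H):=\min_{|F|=m}\ex(F,H).
\]
One may forbid a whole family of hypergraphs in the same way.

The first case to be studied was that of union-free families, which goes back to Erd\H{o}s and Koml\'os \cite{EK} and was solved exactly by Fox, Lee and Sudakov \cite{FLS}. Erd\H{o}s and Shelah \cite{ES} asked a similar question about four sets forming a Boolean algebra, and it was answered by Bar\'at, F\"uredi, Kantor, Kim and Patk\'os \cite{BFKKP}. For versions in which $F$ must be a graph or a uniform hypergraph, see \cite{CFS,FKP}.

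Mubayi and Mukherjee \cite{MM} allowed the forbidden hypergraph to vary with $m$, and asked:
\begin{equation}
\label{eqn:question}
\mbox{If each }H_m\mbox{ has }k\mbox{ edges, when does }f(m,H_m)\mbox{ stay bounded?}
\end{equation}
Using Ramsey's theorem, they reduced (\ref{eqn:question}) to hypergraphs in which the size of an intersection of edges depends only on how many edges are intersected. Their main theorem \cite[Theorem 2.7]{MM} gives upper and lower bounds for such hypergraphs. The purpose of this note is to prove that theorem more simply. We state it in Section~\ref{sec:results} and prove it in Section~\ref{sec:main}, without using any outside result. Section~\ref{sec:second} treats the additional lower bound of \cite{MM}.


\section{Our Results}
\label{sec:results}

Throughout, $[k]=\{1,\ldots,k\}$ and $\vec b=(b_1,\ldots,b_k)$ is a vector of nonnegative integers.

\begin{defn}[Cells and types]
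Let $A_1,\ldots,A_k$ be a list of finite sets. The \emph{cell} of a nonempty set $I\subseteq[k]$ is
\[
\bigcap_{i\in I}A_i\setminus\bigcup_{i\in[k]\setminus I}A_i.
\]
The list has \emph{type} $\vec b$ if the cell of every such $I$ has size $b_{|I|}$.
\end{defn}

The order of the list does not affect its type. Since the cells partition the union, a list of type $\vec b$ always exists and is unique up to isomorphism. If one of $b_1,\ldots,b_{k-1}$ is positive, then its sets are distinct, and we denote the resulting $k$-edge hypergraph by $H(\vec b)$. These are the hypergraphs with the \emph{equal intersection property} of \cite{MM}.

\begin{defn}[$\alpha$]
For $k\ge3$, $m\ge1$ and $b_1,\ldots,b_{k-2}>0$, set
\[
\alpha:=\min_{1\le i\le k-2}\frac{b_i}{m\,b_{i+1}}.
\]
A ratio with denominator $0$ is read as $\infty$, and $1/\infty$ as $0$.
\end{defn}

The following theorem holds for each $m$ separately, so $\vec b$ may depend on $m$ in any way.

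\begin{thm}
\label{thm:main}
Let $k\ge3$, $b_1,\ldots,b_{k-2}>0$ and $b_{k-1},b_k\ge0$. For every $m\ge1$,
\[
\left(\frac{1}{\left(\alpha+\frac1m\right)\binom{b_{k-1}+b_k}{b_k}}\right)^{\frac1k}
\le f(m,H(\vec b))\le\frac{k-1}{\alpha}+k-1.
\]
\end{thm}

This contains \cite[Theorem 2.7]{MM}, which assumes $m\ge6$, has an extra factor $2$ in the denominator on the left, and has $k(k-1)/\alpha$ in place of $(k-1)/\alpha$ on the right.

Most of the work in \cite{MM} goes into finding many sets, any $k$ of which form $H(\vec b)$. There, the sizes of all cells are prescribed at once by alternating binomial sums. The choice is verified by inclusion-exclusion and a matrix identity, whose proof occupies an appendix, and a further chain of estimates shows that the sums are nonnegative. Our new step, Lemma~\ref{lem:extend}, avoids all of this. It passes from $k$ sets to $k+1$ sets by subtraction, and observes that doing so lowers the relevant ratios $b_i/b_{i+1}$ by at most one.

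The remaining ideas are due to Mubayi and Mukherjee. Taking disjoint copies of the resulting hypergraph is their step. Our lower bound is also their argument, which we have shortened by merging its pigeonhole steps into one count and removing the passage to a uniform subgraph and the case distinctions.

A similar count gives their additional lower bound, which is useful when $b_k$ is fixed.

\begin{thm}
\label{thm:second}
Let $k\ge3$, $b_{k-1}>0$ and $\lambda=(b_{k-2}+2b_{k-1})/b_{k-1}$. For every $m\ge1$, the number $t=f(m,H(\vec b))$ satisfies
\[
m\le t\,\bigl(2\lambda t^{k-2}\bigr)^{b_k+1}.
\]
\end{thm}

For $k=3$ this says $t\ge m^{\frac1{b_3+2}}(2\lambda)^{-\frac{b_3+1}{b_3+2}}$, and for every $k$ it implies $t\ge m^{\frac1{k(b_k+1)}}(2\lambda)^{-\frac1k}$. These are the two bounds of \cite[Theorem 2.8]{MM}, with $2\lambda$ in place of $4\lambda$.


\section{Proof of Theorem \ref{thm:main}}
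\label{sec:main}

Both halves of the proof rest on one observation. For nonempty $I\subseteq[k-1]$, the set $A_k$ cuts the cell of $I$ in $A_1,\ldots,A_{k-1}$ into the cells of $I$ and $I\cup\{k\}$ in $A_1,\ldots,A_k$. Therefore:
\begin{equation}
\label{eqn:split}
\begin{array}{l}
\mbox{If $A_1,\ldots,A_k$ has type $\vec b$, then the cell of $I$ in $A_1,\ldots,A_{k-1}$ consists of}\\
\mbox{$b_{|I|}$ vertices outside $A_k$ and $b_{|I|+1}$ vertices inside $A_k$.}
\end{array}
\end{equation}
In particular, deleting a set from a list of type $\vec b$ leaves a list of type $(b_1+b_2,\ldots,b_{k-1}+b_k)$. The same recurrence is familiar from de Finetti's theory of exchangeable $0$--$1$ sequences, where one also asks how far a sequence can be extended (see \cite{D,LST}). We run it backwards.

\begin{lemma}
\label{lem:extend}
Let $k\ge3$ and $s\ge0$ be integers, and suppose that $b_i\ge s\,b_{i+1}$ for $1\le i\le k-2$. Then there is a list of $k+s$ sets, any $k$ of which have type $\vec b$.
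\end{lemma}

\begin{proof}
We use induction on $s$, for all $k$ and $\vec b$ at once. For $s=0$, take a list of type $\vec b$. For $s\ge1$, define $\vec c=(c_1,\ldots,c_{k+1})$ by
\[
c_{k+1}=b_k,\qquad c_k=0,\qquad c_i=b_i-c_{i+1}\quad(i=k-1,\ldots,1),
\]
so that $b_i=c_i+c_{i+1}$ for all $i\in[k]$. We have $c_{k-1}=b_{k-1}$, and if $1\le i\le k-2$ and $0\le c_{i+1}\le b_{i+1}$, then
\[
b_i\ \ge\ c_i\ \ge\ s\,b_{i+1}-c_{i+1}\ \ge\ (s-1)\,c_{i+1}\ \ge\ 0.
\]
Going down from $i=k-2$ to $i=1$, we find that $\vec c$ is nonnegative and that $c_i\ge(s-1)c_{i+1}$ for $i\le k-2$. This inequality also holds for $i=k-1$, as $c_k=0$. The induction hypothesis, applied to $k+1$, $s-1$ and $\vec c$, now gives $k+s$ sets, any $k+1$ of which have type $\vec c$. Any $k$ of these sets arise from $k+1$ of them by a deletion, so they have type $\vec b$ by (\ref{eqn:split}).
\end{proof}

For instance, with $\vec b=(5,2,1)$ and $s=2$ the proof runs
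\[
(5,2,1)\ \longrightarrow\ (3,2,0,1)\ \longrightarrow\ (1,2,0,0,1),
\]
and any three out of five sets of the last type form $H(5,2,1)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $H=H(\vec b)$. We begin with the upper bound. Apply Lemma~\ref{lem:extend} with $s=\lfloor\alpha m\rfloor$, or with $s=m$ if $\alpha=\infty$. The $k+s$ sets it provides are distinct, because any two lie among $k$ sets of type $\vec b$ and $b_1>0$. So they form a hypergraph $K$ in which any $k$ edges are a copy of $H$. Take
\[
q=\left\lceil\frac{m}{k+s}\right\rceil\le\frac1\alpha+1
\]
vertex-disjoint copies of $K$, and keep exactly $m$ of their edges. An $H$-free subgraph has at most $k-1$ edges in each copy, so $f(m,H)\le(k-1)q$, as required.

\medskip
For the lower bound we may assume $\alpha<\infty$. Choose $i\le k-2$ with $b_i/b_{i+1}=\alpha m$, and put $C=\binom{b_{k-1}+b_k}{b_k}$. Let $F$ be any hypergraph with $m$ edges, and let $t=\ex(F,H)\ge1$. The edges of $H$ have only $b_k$ common vertices, so edges with $b_k+1$ common vertices form an $H$-free subgraph. Hence
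\begin{equation}
\label{eqn:degree}
\mbox{any $b_k+1$ vertices lie together in at most $t$ edges of $F$.}
\end{equation}

Fix edges $A_1,\ldots,A_{k-1}$, and suppose that $N>0$ edges $S\in F$ complete them to a copy of $H$. Let $X$ and $Y$ be the cells of $[i]$ and $[k-1]$ in $A_1,\ldots,A_{k-1}$. These cells are disjoint, and (\ref{eqn:split}) gives, for each completing edge $S$,
\[
|X|=b_i+b_{i+1},\qquad|S\cap X|=b_{i+1},\qquad|Y|=b_{k-1}+b_k,\qquad|S\cap Y|=b_k.
\]
There are $(b_i+b_{i+1})C$ sets made up of one vertex of $X$ and $b_k$ vertices of $Y$. Each completing edge contains $b_{i+1}$ of them, and by (\ref{eqn:degree}) each of them lies in at most $t$ edges. Thus $Nb_{i+1}\le(b_i+b_{i+1})Ct$, that is, $N\le(\alpha m+1)Ct$.

Now let $T\subseteq F$ be $H$-free with $|T|=t$. By maximality, each edge of $F\setminus T$ completes some $k-1$ edges of $T$ to a copy of $H$. Since $1+\binom t{k-1}\le t^{k-1}$, we get
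\[
m\le t+\binom t{k-1}(\alpha m+1)Ct\le(\alpha m+1)C\,t^k,
\]
which rearranges to the lower bound.
\end{proof}


\section{Proof of Theorem \ref{thm:second}}
\label{sec:second}

As in \cite{MM}, we collect the $b_k+1$ common vertices one at a time. A maximal $H$-free subgraph again does the counting, and it replaces the Tur\'an-type bound on independent sets that is used there.

\begin{proof}[Proof of Theorem \ref{thm:second}]
Write $H=H(\vec b)$, and choose $F$ with $|F|=m$ and $\ex(F,H)=t$. Let $D_j$ be the largest number of edges of $F$ that have $j$ vertices in common. Then $D_0=m$, and $D_{b_k+1}\le t$ as in (\ref{eqn:degree}). It is enough to prove that
\begin{equation}
\label{eqn:step}
D_j\le t+\lambda t^{k-2}D_{j+1}\qquad(0\le j\le b_k),
\end{equation}
since downward induction on $j$ then gives $D_j\le t(2\lambda t^{k-2})^{b_k+1-j}$.

Let $G$ consist of the edges of $F$ containing a given set $W$ of $j$ vertices, and let $T$ be a maximal $H$-free subgraph of $G$, so that $|T|\le t$. Each $S\in G\setminus T$ lies in a copy of $H$ whose other edges belong to $T$. Assign to $S$ any $k-2$ of these edges, say $A_1,\ldots,A_{k-2}$, and put $U=(A_1\cap\cdots\cap A_{k-2})\setminus W$. Two applications of (\ref{eqn:split}) show that
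\[
|U|=b_{k-2}+2b_{k-1}+(b_k-j)>0,\qquad|S\cap U|=b_{k-1}+(b_k-j)\ge|U|/\lambda.
\]
Every vertex of $U$ lies in at most $D_{j+1}$ edges of $G$, so the same $k-2$ edges are assigned to at most $\lambda D_{j+1}$ edges $S$. There are at most $t^{k-2}$ ways to choose $k-2$ edges of $T$. Hence $|G\setminus T|\le\lambda t^{k-2}D_{j+1}$, which proves (\ref{eqn:step}).
\end{proof}


\section{Further Problems}

The number $k+s$ in Lemma~\ref{lem:extend} cannot be increased in general. Suppose that $b_2>0$ and that any three of $n\ge3$ sets have type $(b_1,b_2,0)$. One of the sets, which has size $b_1+2b_2$, meets the others in $n-1$ disjoint sets of size $b_2$. So $n\le3+\lfloor b_1/b_2\rfloor$, and this is exactly the number of sets that the lemma provides.

The binomial coefficient in Theorem~\ref{thm:main} cannot simply be dropped either. Mubayi and Mukherjee used inversive planes to show that $f(q^2+1,H(q^2-q-1,q,1))=2$ for odd prime powers $q$ \cite[Theorem 2.10]{MM}, and in this example $\alpha\to0$. We make no further progress on Question (\ref{eqn:question}) for $k=3$ and $b_3=1$. When $b_k=0$ the binomial coefficient equals $1$ and Theorem~\ref{thm:main} decides whether $f$ is bounded, but the exponents on its two sides differ.

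\begin{prob}
For fixed $k\ge3$, find the supremum of those $\gamma$ for which $f(m,H(\vec b))=\Omega\bigl((\alpha+\frac1m)^{-\gamma}\bigr)$ holds uniformly over all $m$ and all $\vec b$ with $b_1,\ldots,b_{k-1}>0$ and $b_k=0$.
\end{prob}

By Theorem~\ref{thm:main}, the answer lies between $1/k$ and $1$.


\end{document}
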